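# Start at home and keep walking: a short proof of the cake redivision theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Segal-Halevi proved that any allocation of a cake into intervals can be redivided, in time $O(n^2\log n)$, into intervals that are $1/2$-proportional and satisfy democratic ownership. We give a one-page proof that uses no outside result and takes time $O(n^2)$. One local rule replaces the auctions and vacancy chains of the original proof. The same argument gives the two-dimensional versions of the theorem.

## 1. The theorem and what is new

The cake $C$ is an interval or a polygon. Each of $n$ agents has a value measure $V_i$, given by a nonnegative integrable density, with $V_i(C)>0$. We ignore boundaries and treat pieces of measure zero as empty.

An old allocation $Z_1,\dots,Z_n$ of disjoint pieces is given. Some pieces may be empty, and some cake may be unallocated. A new allocation $X_1,\dots,X_n$, which may also leave cake unallocated,

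- is **$r$-proportional** if $V_i(X_i)\ge rV_i(C)/n$ for all $i$;
- satisfies **democratic ownership** if, for every $d\in\{1,\dots,n-1\}$, at least $n-d$ agents have $V_i(X_i)>V_i(Z_i)/\lceil n/d\rceil$.

As in [1], an algorithm may ask an agent to evaluate a piece or to mark a piece of a given value. Each query, arithmetic operation or comparison is one step.

**Theorem 1.** *If the cake and the old pieces are intervals, then a $1/2$-proportional allocation into intervals with democratic ownership can be found in time $O(n^2)$.*

### Previous results

Segal-Halevi first proved this with $1/3$ in place of $1/2$ [2]. He then obtained $1/2$ in time $O(n^2\log n)$ [1, Theorem 2]. This is the central theorem of [1]: all the two-dimensional results there, and all the welfare upper bounds under geometric constraints, rest on its proof. I know of no other proof and no better constant.

That proof enlarges the old pieces to plots and auctions the plots one after another. An owner may already be placed elsewhere when her own plot comes up, so she is allowed to bid again. If she wins, she leaves a vacancy. This reopens an earlier auction, which may recall another owner, and so on. One must analyse the auction, show that the vacancy chains end, and show that they restore the auction inequalities for both the owners and the unplaced agents [1, Algorithms 2 and 4, Lemmas 2 and 4].

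### What is new

In the proof below, each agent tries her own plot first and then only moves forward. The population of a plot never falls, so there are no vacancies to repair and no auctions to hold. The analysis consists of two one-line invariants.

Section 2 contains the whole proof. The other sections are additions:

- Section 3 derives the two-dimensional theorems of [1]. For rectangles and rectilinear polygons, a short corner count replaces the geometric theorem that [1] imports.
- Section 4 lowers the bounds on the Nash price of fairness to $2$. It also shows that, for positive densities, democratic ownership is compatible with full proportionality.
- The appendix covers the remaining redivision theorem of [1], which has no geometric constraints.

**Credit.** The use of plots, the scaling, and the final pigeonhole step come from [1]. Inserting agents one at a time and following a chain of displacements is an idea from deferred acceptance [3, 4] and from Milchtaich's work on congestion games [5]. Related assignments without ownership appear in [6, 7]. No result of these papers is used.

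## 2. The proof

Attach each unallocated interval to a neighbouring old piece. (If all old pieces are empty, attach all of $C$ to $Z_1$.) This partitions $C$ into possibly empty *plots* $P_1,\dots,P_m$ with $Z_i\subseteq P_i$ for $i\le n$. Here $m=n$, but the argument works for every $m\ge n$. Scale the measures so that

$$V_i(C)=n+m-1\qquad\text{for all } i.$$

**The walk.** Let $k_j$ be the current number of residents of $P_j$, initially $0$. In round $i=1,\dots,n$, agent $i$ arrives at her own plot $P_i$. Whenever an agent $a$ arrives at a plot $P_j$, the first applicable case is carried out. "Next" refers to the cyclic order of $P_1,\dots,P_m$.

> **Pass.** If $V_a(P_j)<k_j+1$, then $a$ leaves for the next plot.
>
> **Swap.** If some resident $b$ has $V_b(P_j)<k_j+1$, then $a$ replaces $b$, and $b$ leaves for the next plot.
>
> **Settle.** Otherwise $a$ becomes a resident, $k_j$ grows by one, and the round ends.

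At all times:

- **(A)** Every resident of $P_j$ values it at least $k_j$.
- **(B)** Every agent who has left $P_j$ values it less than $k_j+1$.

Each of the three cases preserves (A). Statement (B) holds when the agent leaves, and $k_j$ never decreases.

No agent $a$ leaves all $m$ plots. At that moment there would be at most $n-1$ residents in total, and (B) would give

$$V_a(C)<\sum_{j=1}^m(k_j+1)\le n-1+m,$$

contrary to the scaling. Each agent moves in cyclic order, so there are at most $nm$ arrivals. Hence every round ends, and finally $\sum_j k_j=n$.

**The division.** Divide each plot among its $k$ residents by the classical Banach–Knaster rule [8]. Each resident marks a left part worth $1/k$ of the plot to her. An agent with the leftmost mark takes her part. The others each value the rest at least $(k-1)/k$ of the plot, and they divide it recursively. Thus each resident gets an interval worth at least $1/k$ of the plot to her. Write $u_i=V_i(X_i)$.

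**Proportionality.** By (A),

$$u_i\ge 1=\frac{V_i(C)}{n+m-1}.\tag{1}$$

For $m=n$, this exceeds $V_i(C)/(2n)$.

**Ownership.** If agent $i$ resides in $P_i$, then $V_i(P_i)\le k_iu_i$. Otherwise she has left $P_i$, and $V_i(P_i)<k_i+1$ by (B). Since $u_i\ge1$, both cases give

$$V_i(Z_i)<(k_i+1)\,u_i.\tag{2}$$

At most $d$ indices $i$ have $k_i\ge n/d$. Every other agent has $k_i+1\le\lceil n/d\rceil$, and so $u_i>V_i(Z_i)/\lceil n/d\rceil$.

**Time.** For each plot, keep a list of the residents who value it less than $k_j+1$. A pass leaves the list unchanged, and a swap deletes one entry. The list is rebuilt, in time $O(n)$, only after a settle, and there are $n$ settles. So the walk takes time $O(nm)$. Forming the interval plots takes time $O(n\log n)$, and dividing them takes time $O(\sum_j k_j^2)=O(n^2)$. ∎

## 3. Two dimensions

Section 2 applies unchanged to rectangular or convex plots if all marks are vertical lines. It only remains to bound the number of plots. The following theorem contains Theorems 3–5 of [1].

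**Theorem 2.** *In each case below, there is a new allocation with democratic ownership in which every agent gets at least the stated fraction of her value for $C$. Rectangles and rectilinear polygons are axis-parallel.*

| Cake | Old and new pieces | Fraction | Time |
|---|---|---|---|
| Rectangle | Rectangles | $1/(3n)$ | $O(n^2)$ |
| Rectilinear polygon with $T$ reflex vertices | Rectangles | $1/(3n+T)$ | $O(n^2+T^2)$ |
| Convex polygon | Convex sets | $1/(4n)$ | Existence only, as in [1] |

The first two rows follow from Section 2 and the next lemma, where a rectangle has $T=0$. Expanding the pieces until they are blocked is taken from [9, 10]. The bound is weaker than the sharp one in [9], but by (1) it is all we need.

**Lemma 3.** *Let $Z_1,\dots,Z_n$ be disjoint rectangles in a rectilinear polygon $C$ with $T$ reflex vertices. In time $O((n+T)^2)$ one can partition $C$ into $m\le 2n+T+1$ possibly empty rectangles $P_1,\dots,P_m$ with $Z_i\subseteq P_i$ for $i\le n$.*

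*Proof.* An empty piece can be given an empty plot, so assume that no piece is empty. Let $c$ be the number of convex vertices of $C$. Summing the turning angles gives $c\le T+4$.

Push the $4n$ sides of the pieces outward, one at a time, until each overlaps a side of another piece or an edge of $C$. Here "overlap" means sharing a segment of positive length. Later pushes destroy no overlap. Call the enlarged pieces $P_1,\dots,P_n$.

Merge overlapping sides and edges into segments, called *walls*. Segments that share only a point are not merged. Every wall contains two sides or an edge of $C$, so there are at most $2n+c+T$ walls.

The walls do not cross: no point is interior to both a horizontal and a vertical wall. Such a point would be interior to two perpendicular sides or edges, which is impossible for disjoint rectangles inside $C$.

The walls cut $C$ into regions. While some region has a $270^\circ$ angle, prolong the horizontal wall that ends there until it first meets a wall. This removes the angle and creates no new such angle. It also creates no crossing and cuts none of $P_1,\dots,P_n$. At the end, every region is a rectangle.

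Now count the $4m$ corners of these rectangles. Since walls do not cross, a T-shaped junction has at least one wall end, and a +-shaped junction has at least two. So there are at most two right angles per wall end at these junctions. At each reflex vertex of $C$, one of these right angles lies outside $C$. The only L-shaped junctions are the convex vertices of $C$, where two wall ends account for one corner instead of four. Therefore

$$4m\le 4(2n+c+T)-T-3c=8n+c+3T\le 8n+4T+4.$$

There are $O(n+T)$ pushes and prolongations, and each needs one scan of $O(n+T)$ segments. Forming the walls and listing the regions also takes at most quadratic time. ∎

For the convex row we use the same purely geometric result as [1].

> **Akopyan and Segal-Halevi [9, Theorem 2.1].** Given $t\ge3$ disjoint convex figures in a planar convex figure $C$, one can partition $C$ into at most $3t-5$ convex figures so that the given figures lie in distinct parts.

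Apply this to the nonempty old pieces. If there are fewer than three, at most one straight cut is needed instead. After adding empty plots for the empty pieces, we have $m\le3n$. Section 2 now gives the last row of Theorem 2. ∎

## 4. Two further consequences

### The price of fairness

Normalize $V_i(C)=n$, and put $z_i=V_i(Z_i)$. Let $r=1/2$, $1/3$ or $1/4$ for an interval, rectangular or convex cake respectively. The allocation above has $u_i\ge r$.

**Corollary 4.** *For every old allocation,*

$$\Big(\prod_i z_i\Big)^{1/n}\le 2\Big(\prod_i u_i\Big)^{1/n}
\qquad\text{and}\qquad
\sum_i z_i\le\Big(1+\sqrt n+\frac{\sqrt n}{r}\Big)\sum_i u_i .$$

*Proof.* The numbers $k_1+1,\dots,k_n+1$ have mean at most $2$, so their geometric mean is at most $2$. With (2), this gives the first bound.

For the second, at most $\sqrt n$ agents have $k_i>\sqrt n$. Their old values total at most $n\sqrt n\le(\sqrt n/r)\sum_i u_i$. Every other agent has $z_i\le(1+\sqrt n)u_i$ by (2). ∎

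So requiring $r$-proportionality costs at most a factor $O(\sqrt n)$ in utilitarian welfare, as in [1, Theorems 7–9]. It costs at most a factor $2$ in Nash welfare, where [1] obtains $5.6$, $8.4$ and $11.2$. For intervals, the factor $2$ already follows from work of Arunachaleswaran, Barman, Kumar and Rathi [11].

### Full proportionality

Segal-Halevi asks whether democratic ownership on an interval is compatible with $r$-proportionality for some constant $r>1/2$ [1].

Stromquist [12] and Woodall [13] proved that an interval cake always has an *envy-free* partition into $n$ intervals, meaning that $V_i(X_i)\ge V_i(X_j)$ for all $i,j$. Summing over $j$ shows that such a partition is $1$-proportional. The following count adapts the Nash welfare argument of [11].

**Proposition 5.** *If all densities are positive, every envy-free partition into intervals satisfies democratic ownership with respect to every old allocation into intervals. For arbitrary densities, the same holds with "$\ge$" in place of "$>$" in the definition.*

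*Proof.* Take all intervals closed on the left and open on the right. Let $k_i$ now be the number of new pieces whose left endpoint lies in $Z_i$. Then $\sum_i k_i\le n$.

The interval $Z_i$ is covered by these $k_i$ pieces and at most one more, which starts strictly to the left of $Z_i$. Agent $i$ values each piece at most $u_i$, and $u_i>0$. Hence $V_i(Z_i)\le(k_i+1)u_i$.

If her density is positive, this inequality is strict, since the extra piece either does not exist or has positive value outside $Z_i$. Conclude as after (2). ∎

For positive densities, the answer to the question is therefore yes, even with $r=1$. This is an existence result only, and it does not settle the strict version when densities may vanish.

## Appendix. Pieces without geometric constraints

For completeness we also prove [1, Theorem 1]. The outline is that of [1]. The one simplification is that rounding $r$ replaces the appeal to the Dubins–Spanier convexity theorem.

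**Theorem 6.** *Let $V_i(C)=1$ for all $i$, and let $r\in[0,1]$. If pieces are unconstrained, there is an $r$-proportional allocation with $V_i(X_i)\ge(1-r)V_i(Z_i)$ for all $i$. For $r=p/q$, it can be found with $O(n^2\log(2q))$ queries.*

*Proof.* We first recall the "cut near-halves" rule [14]. Two agents have integer claims $0\le a\le b$ on a piece, with $a+b=q$. They are to get at least the fractions $a/q$ and $b/q$ of it, by their own measures.

If $a=0$, the second agent takes everything. Otherwise the first cuts the piece in the ratio $\lfloor q/2\rfloor:\lceil q/2\rceil$. The second takes a part, of nominal size $h$, that is worth at least $h/q$ of the piece to him. Since $h\le b$, they can recurse on the other part with claims $a$ and $b-h$, exchanging roles if necessary. By induction, the first agent gets at least, and the second loses at most, the fraction

$$\frac{q-h}{q}\cdot\frac{a}{q-h}=\frac aq .$$

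This takes $O(\log(2q))$ queries.

Now add all unallocated cake to $Z_1$. Find a $1$-proportional partition $Y_1,\dots,Y_n$ by the division rule of Section 2, and fix a rational $s\in[0,1]$. Give $Y_i\cap Z_i$ to agent $i$. For $i\ne j$, split $Y_i\cap Z_j$ between $i$ and $j$ in the ratio $s:(1-s)$. Summing over these sets gives

$$V_i(X_i)\ge s/n+(1-s)V_i(Z_i).$$

For rational $r$, take $s=r$. For irrational $r$, take a rational $s\le1$ with $r\le s\le r+r/n$. Then $s/n\ge r/n\ge(s-r)V_i(Z_i)$, and both guarantees follow. ∎
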